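\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\title{Linear Factors of Cubic Integrals\\of Rotationally Symmetric Zoll Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\vspace{-3em}

\begin{abstract}
We give a short proof of the classification, due to Dullin, Matveev, Palshin, and Scapucci, of Zoll metrics of revolution with a non-trivial cubic integral. We split a Fourier mode of the integral into factors linear in the momenta. Each factor is governed by a single constant and contributes one term to an explicit formula for the metric. The same identity proves both directions of the theorem, with no elimination and no computer algebra. The argument also applies to integrals of any degree.
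\end{abstract}

\section{Introduction}\label{sec1}

A Riemannian metric on $\mathbb{S}^2$ is a {\it Zoll metric} if each of its geodesics is closed. Zoll~\cite{Zoll1903} discovered that such a metric need not be round, and Funk~\cite{Funk1913} described the rotationally symmetric ones by means of an odd function of one variable; see~\cite[Chapter~4]{Besse1978}. One may ask which of these functions give a geodesic flow with a third integral that is polynomial in the momenta.

In degree two only the round sphere occurs, by a theorem of Kiyohara~\cite{Kiyohara1991}. In degree three, Matveev and Shevchishin~\cite{MS2011} reduced the local problem to a nonlinear ODE and found examples on the sphere. Valent, Duval, and Shevchishin~\cite{VDS2015} integrated this ODE, and Valent~\cite{Valent2021} later constructed Zoll examples in every odd degree. The local problem in degree four was studied by Novichkov~\cite{Novichkov}. The full list of Funk metrics with a cubic integral was obtained by Dullin, Matveev, Palshin, and Scapucci~\cite{DMPS}, who eliminate the coefficients of the integral from an algebraic system and examine the branches of the resulting plane curve.

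Here we reprove their theorem by working with the roots of the integral instead of its coefficients. The roots decouple, so that the only Poisson bracket to be computed is that of the Hamiltonian with one linear factor. Apart from Funk's normal form, we quote only the continuity of the roots of a polynomial. Section~\ref{sec3} identifies the ideas taken from earlier work.

\subsection{Funk Metrics}\label{sec11}

A {\it Funk metric} is a metric
\begin{equation}\label{metric}
    g=\frac{(1+h(x))^2}{1-x^2}\,dx^2+(1-x^2)\,dy^2,
    \qquad x\in(-1,1),\quad y\in\mathbb{R}/2\pi\mathbb{Z},
\end{equation}
where
\begin{enumerate}[label=(F\arabic*)]
    \item $h\colon[-1,1]\to\mathbb{R}$ is smooth and odd;\label{F1}
    \item $h(1)=0$;\label{F2}
    \item $1+h>0$.\label{F3}
\end{enumerate}
After the poles $x=\pm1$ are added to the cylinder $|x|<1$, every Funk metric becomes a smooth Zoll metric on $\mathbb{S}^2$. Up to isometry and scale, all Zoll metrics of revolution arise in this way~\cite[Theorem~4.13 and Corollary~4.16]{Besse1978}.

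\subsection{Polynomial First Integrals}\label{sec12}

The geodesic flow of~\eqref{metric} preserves its Hamiltonian and the angular momentum,
$$
    H=\frac12\left(\frac{1-x^2}{(1+h)^2}\,p_x^2+\frac{p_y^2}{1-x^2}\right),
    \qquad L=p_y.
$$
An {\it integral of degree $n$} is a smooth function $F$ on $T^*\mathbb{S}^2$ that is a homogeneous polynomial of degree $n$ in the momenta and satisfies $\{F,H\}=0$. Our sign convention is $\{x,p_x\}=1$. In the proof we also use complex-valued integrals and integrals defined only over the cylinder.

As in~\cite{DMPS}, a cubic integral $F$ is {\it non-trivial} if it is functionally independent of the integrals of degree at most two, that is, if $dF$ does not lie everywhere in the span of their differentials. In particular, such an $F$ is not a polynomial in $H$ and $L$.

\subsection{Main Result}\label{sec13}

\begin{theorem}[{\cite[Theorem~1]{DMPS}}]\label{t1}
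Suppose that a Funk metric has a non-trivial cubic integral. Then, after replacing the coordinate $x$ by $-x$ if necessary,
\begin{equation}\label{hQ}
    h(x)=x\sqrt{\frac{Q_1(x)-2\sqrt{Q_2(x)}}{Q_2(x)}},
\end{equation}
with
\begin{align*}
    Q_1(x)&=-(2\sigma_1+1)x^2+2\sigma_1+3,\\
    Q_2(x)&=(2\sigma_1+4\sigma_2+1)x^4-(6\sigma_1+8\sigma_2+3)x^2+4\sigma_1+4\sigma_2+3,
\end{align*}
and with real constants $\sigma_1,\sigma_2$ in the region
\begin{equation}\label{region}
    \sigma_1>-\frac32,
    \qquad
    -\left(\sigma_1+\frac34\right)<\sigma_2<\frac{(2\sigma_1+1)(2\sigma_1-3)}{16}.
\end{equation}
Conversely, each point of this region defines, through~\eqref{hQ} and~\eqref{metric}, a smooth Zoll metric of revolution on $\mathbb{S}^2$ with a non-trivial cubic integral.
\end{theorem}

The change $x\to-x$ replaces $h$ by $-h$, so it cannot be omitted from the statement. In~\cite{DMPS} this normalisation is made in the course of the proof.

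\section{Proof of Theorem~\ref{t1}}\label{sec2}

On the cylinder, put
$$
    \rho=\sqrt{1-x^2},\qquad u=\frac{\rho^2p_x}{1+h},\qquad E=2H,
    \qquad\text{so that}\qquad u^2+L^2=\rho^2E.
$$
We use $(u,L)$ as linear coordinates on the fibres and rescale time by setting $\dot f:=(1+h)\{f,H\}$. Then
\begin{equation}\label{flow}
    \dot x=u,\qquad \dot u=-Ex,\qquad \dot y=\frac{(1+h)L}{\rho^2},
\end{equation}
where the middle equation comes from differentiating $u^2+L^2=\rho^2E$. Thus $(x,u)$ is a harmonic oscillator, and $h$ enters only the equation for $y$. Both directions of the theorem rest on the following computation.

\begin{prop}\label{prop1}
Let $k\in\mathbb{Z}$, and let $w_1,\dots,w_d$ be smooth, nowhere vanishing complex functions of $x$ on an open interval $I\subset(-1,1)$ such that
\begin{equation}\label{w}
    w_j^2=1-m_j\rho^2
\end{equation}
with constants $m_j\in\mathbb{C}$. Then
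\begin{equation}\label{product}
    F=e^{-iky}\prod_{j=1}^d\frac{u+iw_jL}{\rho}
\end{equation}
is an integral over $I$ if and only if, on $I$,
\begin{equation}\label{sum}
    k(1+h)=\sum_{j=1}^d\frac{x}{w_j}.
\end{equation}
\end{prop}

\begin{proof}
Consider one factor $Z=(u+iwL)/\rho$, with $w^2=1-m\rho^2$. We have $\dot\rho=-xu/\rho$ and $w\dot w=mxu=(1-w^2)xu/\rho^2$. Therefore
$$
    \rho\dot Z
    =\frac{x}{\rho^2}\left(-(u^2+L^2)+i\,\frac{1-w^2}{w}\,uL+u(u+iwL)\right)
    =\frac{iL}{\rho^2}\,\frac{x}{w}\,(u+iwL).
$$
By the product rule and~\eqref{flow},
$$
    \dot F=\frac{iL}{\rho^2}\Bigg(\sum_{j=1}^d\frac{x}{w_j}-k(1+h)\Bigg)F.
$$
The claim follows, since $LF$ does not vanish identically on any fibre.
\end{proof}

\subsection{The Case of an Invariant Integral}\label{sec21}

\begin{prop}\label{prop2}
A polynomial integral $G(x,u,L)$ on the cylinder that does not depend on $y$ is a polynomial in $E$ and $L$ with constant coefficients.
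\end{prop}

\begin{proof}
A geodesic with $L\neq0$ avoids the poles. By~\eqref{flow}, the point $(x,u)$ traverses the whole ellipse $u^2+Ex^2=E-L^2$, which for the equator is a single point. It therefore visits both points $(0,\pm u_0)$, where $u_0^2=E-L^2$. Every pair $(u_0,L)$ with $L\neq0$ occurs, so $G(0,u,L)$ is even in $u$ and equals $R(u^2,L)$ for some polynomial $R$. Since $G$ is constant along geodesics, $G=R(E-L^2,L)$ for $L\neq0$, and by continuity for $L=0$.
\end{proof}

\subsection{The Case of a Non-Invariant Integral}\label{sec22}

We show next that any other integral gives rise to one of the form~\eqref{product}. We use the standard fact that the roots of a monic complex polynomial whose coefficients are continuous on a real interval can be listed, with multiplicity, as continuous functions on that interval~\cite[Chapter~II, \S5.1 and Theorem~5.2]{Kato}.

\begin{prop}\label{prop3}
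Suppose that a Funk metric has an integral of degree $n$ that is not a polynomial in $H$ and $L$. Then there are integers $k\geq1$ and $d\leq n$, and continuous functions $w_1,\dots,w_d$ on $(-1,1)$ satisfying~\eqref{w}, such that~\eqref{sum} holds wherever no $w_j$ vanishes.
\end{prop}

\begin{proof}
By Proposition~\ref{prop2}, the integral depends on $y$, so it has a non-zero Fourier mode $F=e^{-iky}f(x,u,L)$ with $k\neq0$. This mode is an integral, because rotations are isometries. So is its image $F^*=e^{iky}f(x,u,-L)$ under the isometry $y\to-y$. Exchanging the two if necessary, we take $k\geq1$. After dividing $F$ by a power of $L$, we may assume that it has degree $d\leq n$ and that the coefficient $c(x)$ of $u^d$ in $f$ is not identically zero.

The integral $FF^*$ has degree $2d$ and does not depend on $y$. By Proposition~\ref{prop2},
\begin{equation}\label{norm}
    f(x,u,L)\,f(x,u,-L)=P(E,L^2),
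\end{equation}
where $P$ is a form of degree $d$ with constant coefficients. Setting $L=0$ gives $(\rho^dc)^2=P(1,0)$. Hence the continuous function $\rho^dc$ is a non-zero constant, and we scale $F$ to make it $1$.

Now $\rho^df(x,u,1)$ is monic in $u$. Denote its roots by $-iw_j(x)$, with each $w_j$ continuous. Then $F$ has the form~\eqref{product}, and~\eqref{norm} reads
$$
    P(E,L^2)=\prod_{j=1}^d\frac{u^2+w_j^2L^2}{\rho^2}
    =\prod_{j=1}^d\left(E-\frac{1-w_j^2}{\rho^2}\,L^2\right).
$$
On each fibre, $E$ and $L^2$ are algebraically independent. So the continuous function $(1-w_j^2)/\rho^2$ takes its values among the finitely many roots of $P(\,\cdot\,,1)$, and is therefore a constant $m_j$. This is~\eqref{w}. In particular, $w_j$ has at most two zeros and is smooth away from them, and Proposition~\ref{prop1} gives~\eqref{sum}.
\end{proof}

It remains to evaluate~\eqref{sum} at the equator and at a pole. For $m\in\mathbb{C}\setminus[1,\infty)$ and $x\in[-1,1]$, the number $1-m\rho^2$ avoids $(-\infty,0]$. Its principal square root
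$$
    W_m(x):=\sqrt{1-m(1-x^2)}
$$
is thus smooth, even, and nowhere zero on $[-1,1]$, with $W_m(1)=1$.

\begin{prop}\label{prop4}
Under the assumption of Proposition~\ref{prop3},
\begin{equation}\label{general}
    h=\frac1k\sum_{j=1}^{r}\left(\frac{x}{W_{a_j}}-\frac{x}{W_{b_j}}\right),
    \qquad a_j,b_j\in\mathbb{C}\setminus[1,\infty),
\end{equation}
for some integers $k\geq1$ and $r\geq0$ with $k+2r\leq n$.
\end{prop}

\begin{proof}
On $0<x<1$, the terms $x/w_j$ of~\eqref{sum} are of three kinds.
\begin{enumerate}[label=(\roman*)]
    \item If $m_j=m\in(1,\infty)$, then $w_j$ vanishes only at $x_m=\sqrt{1-1/m}$. On each of the intervals $(0,x_m)$ and $(x_m,1)$, the terms with this value of $m$ add up to a constant multiple of $x\,|1-m\rho^2|^{-1/2}$. Everything else in~\eqref{sum} is bounded near $x_m$, so both constants are zero. We discard these terms.
    \item If $m_j=1$, then $w_j=\pm x$, and the term is the constant $\pm1$.
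    \item Otherwise the term is $\pm x/W_{m_j}$ with a fixed sign. It tends to $0$ as $x\to0$ and to $\pm1$ as $x\to1$.
\end{enumerate}
Let $x\to0$. Since $h(0)=0$, the terms of kind~(ii) add up to $k$. Hence there are at least $k$ of them, and the terms of kind~(iii) add up to $kh$. Now let $x\to1$. Since $h(1)=0$, each sign occurs in kind~(iii) the same number $r$ of times. Thus $k+2r\leq d\leq n$, and~\eqref{general} holds on $[0,1]$ by continuity. Both of its sides are odd, so it holds on $[-1,1]$.
\end{proof}

The converse comes from reading Proposition~\ref{prop1} in the other direction.

\begin{prop}\label{prop5}
If the function $h$ of a Funk metric has the form~\eqref{general}, then
\begin{equation}\label{integral}
    F=e^{-iky}\left(\frac{u+ixL}{\rho}\right)^{k}\,
    \prod_{j=1}^r\frac{(u+iW_{a_j}L)(u-iW_{b_j}L)}{\rho^2}
\end{equation}
extends to a smooth integral of degree $k+2r$ on $T^*\mathbb{S}^2$.
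\end{prop}

\begin{proof}
The functions $x$ (taken $k$ times), $W_{a_j}$, and $-W_{b_j}$ satisfy~\eqref{w} and~\eqref{sum} for $x\neq0$. By Proposition~\ref{prop1} and continuity, $F$ is an integral on the cylinder.

Only the meridians $L=0$ reach the poles. On them, $F=(e^{-iy}u/\rho)^kE^r$ and $u/\rho=\pm\sqrt E$. When a meridian crosses a pole, $y$ jumps by $\pi$ and $u/\rho$ changes sign, so $F$ keeps its value. Hence $F$ extends to all non-zero covectors as a function invariant under the geodesic flow $\varphi_t$. This extension is smooth: for small $t>0$, the map $\varphi_t$ carries a neighbourhood of any non-zero covector at a pole into the cotangent bundle of the cylinder, and $F=F\circ\varphi_t$.

Finally, take a chart centred at a pole. Away from the pole, Lagrange interpolation expresses the coefficients of $F$ as constant linear combinations of its values at the momenta $(1,0),(1,1),\dots,(1,k+2r)$. These values are smooth on the whole chart, so the coefficients extend smoothly.
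\end{proof}

\subsection{The Cubic Case}\label{sec23}

We first rewrite the family in Theorem~\ref{t1}. Let $a$ and $b$ be the roots of
$$
    q(m)=m^2+(2\sigma_1+1)m+(2\sigma_1+4\sigma_2+1).
$$
Every real monic quadratic has this form for exactly one pair $(\sigma_1,\sigma_2)$. The inequalities~\eqref{region} state that the three numbers
$$
    q'(1)=2\sigma_1+3,\quad
    q(1)=4\sigma_1+4\sigma_2+3,\quad
    \operatorname{disc}q=(2\sigma_1+1)(2\sigma_1-3)-16\sigma_2
$$
are positive. Equivalently, the roots are real and can be labelled so that $b<a<1$. In that case $0<W_a\leq W_b$ and
$$
    Q_1=2-(a+b)\rho^2=W_a^2+W_b^2,\qquad
    Q_2=1-(a+b)\rho^2+ab\rho^4=W_a^2W_b^2,
$$
so that $Q_1-2\sqrt{Q_2}=(W_b-W_a)^2$. The family~\eqref{hQ}--\eqref{region} is therefore exactly
\begin{equation}\label{cubic}
    h=\frac{x}{W_a}-\frac{x}{W_b},\qquad b<a<1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
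Suppose that a non-trivial cubic integral exists. Then $h\not\equiv0$. Indeed, on the round sphere the three components of angular momentum have independent differentials at every non-zero covector. These span the annihilator of the geodesic vector field, which contains the differential of every integral.

Proposition~\ref{prop4} with $n=3$ now forces $k=r=1$. Thus $h=x/W_a-x/W_b$ with distinct $a,b\in\mathbb{C}\setminus[1,\infty)$. As $x\to1$,
$$
    \frac{h}{x}=\frac12(a-b)\rho^2+\frac38(a-b)(a+b)\rho^4+O(\rho^6).
$$
Since $h$ is real, so are $a-b$ and $a+b$. Hence $a$ and $b$ are real and less than $1$. The change $x\to-x$ interchanges them, so we may take $b<a$, which gives~\eqref{cubic}.

Conversely, let $h$ be given by~\eqref{cubic}. Conditions~\ref{F1} and~\ref{F2} are clear. For real $m<1$ we have $W_m^2=x^2+(1-m)\rho^2\geq x^2$, so for $0<x\leq1$ both $x/W_a$ and $x/W_b$ lie in $(0,1]$. Hence $|h|<1$, which gives~\ref{F3}, and the metric is Zoll. By Proposition~\ref{prop5}, the real part of
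\begin{equation}\label{cubicintegral}
    F=\frac{e^{-iy}}{\rho^3}\,(u+ixL)(u+iW_aL)(u-iW_bL)
\end{equation}
is a smooth cubic integral on $T^*\mathbb{S}^2$.

Since $h\not\equiv0$, Proposition~\ref{prop4} shows that every integral of degree $n\leq2$ is a polynomial in $H$ and $L$, as otherwise~\eqref{general} would hold with $r=0$. The Jacobian of $(H,L,\operatorname{Re}F)$ with respect to $(p_x,p_y,y)$ equals $(\partial H/\partial p_x)\operatorname{Im}F$, which is non-zero on a dense open set. So $\operatorname{Re}F$ is non-trivial.
\end{proof}

\section{Comparison with Known Results}\label{sec3}

Several ingredients above have earlier sources. The passage to a Fourier mode is the periodic version of the eigenvector argument of Matveev and Shevchishin~\cite{MS2011}. The idea of basing the classification on the relation~\eqref{norm} belongs to~\cite{DMPS}; we derived that relation afresh from the oscillator~\eqref{flow}.

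The form~\eqref{cubic} of the family is due to Valent~\cite{Valent2021}, and its parameters were matched with $(\sigma_1,\sigma_2)$ in~\cite[Section~3.1]{DMPS}. Valent writes the coefficients of his integrals through symmetric functions of the $\pm W_m$ and verifies them with generating functions. He also obtains product formulas for these generating functions and for $P$, so~\eqref{cubicintegral} is implicit in his work. More generally, multiplying complex functions whose phases cancel is a familiar way of constructing integrals; see, for example,~\cite{Ranada2012}.

What we add is the factor-by-factor identity of Proposition~\ref{prop1} and the observation that this product structure is forced. In the proof of necessity, they replace the five algebraic equations of~\cite{DMPS}, the eliminant of bidegree $(8,24)$, and the case analysis of its branches. In the proof of sufficiency, they replace the verification of the integral by substitution and the appeal to Kiyohara's theorem. Regularity at the poles comes from the flow, without a computation in coordinates.

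The proof in~\cite{DMPS} also examines coefficients that are not periodic in $y$, which requires arbitrary complex exponents and a separate system of ODEs. Nothing is lost by excluding them. Over one period of the oscillator~\eqref{flow} with $L\neq0$, the odd function $h$ contributes zero to the increment of $y$. This increment is therefore $\pm2\pi$, as on the round sphere. Hence an integral on the strip $(-1,1)\times\mathbb{R}$ is automatically $2\pi$-periodic in $y$.

\subsection{Integrals of Higher Degree}\label{sec31}

The authors of~\cite{DMPS} leave the classification in higher degrees open, and the corresponding question for the wider class of Tannery metrics is Problem~49 in~\cite{BKM}. Since we used $n=3$ only in Section~\ref{sec23}, we obtain the following answer for Funk metrics.

\begin{theorem}\label{t2}
A Funk metric has an integral of degree $n$ that is not a polynomial in $H$ and $L$ if and only if $h$ has the form~\eqref{general} with integers $k\geq1$ and $r\geq0$ such that $k+2r\leq n$.
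\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop4}. For sufficiency, multiply the real part of~\eqref{integral} by $L^{n-k-2r}$. By Proposition~\ref{prop5} this is an integral of degree $n$, and it depends on $y$.
\end{proof}

The Zoll metrics of~\cite{Valent2021} have $k=1$ and real $a_j,b_j$. The choice $k=2$, $r=1$ shows that halving any function~\eqref{cubic} gives a Zoll metric with a quartic integral independent of $H$ and $L$. Note that Theorem~\ref{t2} presupposes~\ref{F1}--\ref{F3}: for $r\geq2$, we do not describe the set of parameters for which~\eqref{general} is real and satisfies $|h|<1$.

\end{document}
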